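\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Zdb}{\mathbb Z}
\newcommand{\Tdb}{\mathbb T}
\newcommand{\Pdb}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Return times]{A Non-commutative Return Times Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
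Let $R$ be an ergodic transformation of a probability space $\Omega$ and let
$f\in L^p(\Omega)$, where $1<p\leq\infty$. We prove that almost every
$\omega\in\Omega$ has the following property. For every positive
Dunford--Schwartz operator $T$ on a semifinite von Neumann algebra $M$ and
every $x\in L^q(M)$, $q<\infty$, the averages
$\frac1N\sum_{n=1}^Nf(R^n\omega)T^n(x)$ converge bilaterally almost uniformly
as soon as $\frac1p+\frac1q\leq1$ or $q\geq2$. For trace-preserving Jordan
isomorphisms, it suffices that $q>1$ and $\frac1p+\frac1q<\frac32$. These are
the non-commutative forms of Bourgain's return times theorem and of its
extensions by Demeter, Lacey, Tao and Thiele and by Demeter. We also prove
that every bounded weight which is good for Birkhoff's theorem is good on all
non-commutative $L^q$-spaces, $1\leq q<\infty$.
\end{abstract}

\maketitle

\noindent
{\it 2020 Mathematics Subject Classification: Primary 46L55, 37A30; Secondary 46L52, 42B25}

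\smallskip
\noindent
{\it Key words:} return times; weighted ergodic theorems; non-commutative maximal inequalities.

\section{Introduction}

Let $(\Omega,\Pdb)$ be a probability space and let $R\colon\Omega\to\Omega$ be
an ergodic measure-preserving transformation. Bourgain's return times theorem
\cite[Appendix]{B} says that a typical orbit of $R$ can serve as a weight in
Birkhoff's theorem for all other systems at once. Given $f\in L^p(\Omega)$,
almost every $\omega$ is such that the averages
\[
 \frac1N\sum_{n=1}^Nf(R^n\omega)\,g\circ V^n
\]
converge almost everywhere, for every measure-preserving transformation $V$ of
a probability space $Y$ and every $g\in L^q(Y)$ with $\frac1p+\frac1q\leq1$.
For one pair $(V,g)$, this is Birkhoff's theorem on $\Omega\times Y$. The point
is that the null set does not depend on the pair. Demeter, Lacey, Tao and
Thiele \cite{DLTT} went beyond H\"older's inequality and obtained the range
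$p>1$, $q\geq2$. Demeter \cite{D} enlarged it to $p,q>1$ with
$\frac1p+\frac1q<\frac32$. The statement is false for $p=q=1$ \cite{ABM}.

Individual ergodic theory on von Neumann algebras goes back to Lance \cite{La}
and Yeadon \cite{Ye}, and its $L^q$-theory is due to Junge and Xu \cite{JX}.
The dynamics is given by a positive Dunford--Schwartz operator $T$ on a tracial
von Neumann algebra $(M,\tau)$, and one asks for bilaterally almost uniform
(b.a.u.) convergence. The stronger almost uniform (a.u.) convergence may fail
on $L^q(M)$ when $q<2$ \cite{HR}. Weighted versions are known for bounded
Besicovitch sequences \cite{CLS}. There are also theorems of Wiener--Wintner
type \cite{Li,HS}, and results for wider classes of weights under additional
assumptions on $T$ \cite{O}.

Random weights were considered more recently. Le Merdy and Zadeh \cite{LZ}
treated sparse independent Bernoulli weights on $L^q(M)$ for $1<q<\infty$.
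Cadilhac, Le Merdy and Zadeh \cite{CLZ} reached $q=1$ for Jordan isomorphisms,
extending a theorem of LaVictoire \cite{LaV}. In these papers, independence
provides a power saving for the centred kernels. A general stationary weight
comes with no rate at all, and Bikram, Kundu and Hariharan pointed out in
\cite[Section 4]{BKH} that no non-commutative return times theorem was
available, even for a single automorphism.

We prove such a theorem here. Let $f\in L^p(\Omega)$ with $1<p\leq\infty$.
Theorem \ref{Main} provides a set $\Omega'$ of probability one, independent of
$M$, $T$ and $x$, such that for $\omega\in\Omega'$ and $x\in L^q(M)$,
$1\leq q<\infty$,
\[
 \frac1N\sum_{n=1}^Nf(R^n\omega)\,T^n(x)\qquad\text{converges b.a.u.\ as }N\to\infty,
\]
provided that $p=\infty$ or $\frac1{2p}+\frac1q<1$. This covers Bourgain's
range and that of \cite{DLTT}, for all positive Dunford--Schwartz operators.
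(The pair $p=1$, $q=\infty$ is discussed in Remark \ref{Last}.) If $T$ is a
trace-preserving Jordan isomorphism, for instance an automorphism, we obtain
the whole of Demeter's range. To our knowledge, this is the largest range known
in the commutative case. We do not know whether it is valid for all positive
Dunford--Schwartz operators. The convergence is a.u.\ when $q\geq2$ and
$\frac1p+\frac1q\leq1$.

The case of a bounded $f$ is an instance of a general principle. By Theorem
\ref{Good}, a bounded sequence which is a good weight for all
measure-preserving transformations is a good weight for all positive
Dunford--Schwartz operators on all tracial von Neumann algebras. For
commutative algebras, comparisons of this kind go back to Baxter and Olsen
\cite{BO}.

The main obstacle is that the classical proofs choose, at each point of $Y$, a
time at which the average is large, and then use coverings or chaining. We
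proceed instead from the central idea of \cite{CLZ}. One stops with Cuculescu
projections \cite{C}, expands an $L^2$-norm, and uses positivity to reduce
everything to the size of scalar correlation kernels. In \cite{CLZ}, the
autocorrelations $\nu_j*\widetilde\nu_j$ suffice. We need the correlations
$\nu_i*\widetilde\nu_j$ between different scales, as in the
Kolmogorov--Seliverstov--Plessner method and in the orthogonality argument of
Bourgain, Furstenberg, Katznelson and Ornstein \cite[Appendix]{B}. We compute
them in a Hilbert space dilation of $T$, which retains enough positivity. To go
below $L^2$, we use the Calder\'on--Zygmund decomposition without cancellation
of \cite{CLZ}, itself derived from \cite{CCP}. It yields an operator-valued
version of the multi-frequency decomposition of Nazarov, Oberlin and Thiele
\cite{NOT}.

For unbounded $f$, we expand the weight into trigonometric polynomials by means
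of the variational Carleson theorem \cite{OSTTW} and the step function
approximation of \cite{CRS}. A variant of Bourgain's multi-frequency lemma
\cite{B} leaves only polynomially many scales. These are handled by selecting
tiles and applying a variational inequality at each selected frequency, an idea
from \cite{DLTT}.

Sections 2 and 3 collect the notation, the results that we quote and some
elementary lemmas. Section 4 contains the two criteria for maximal
inequalities, one on $L^2$ and one on $L^1$. They are applied to return times
in Section 5, and the convergence theorems are stated and proved in Section 6.

\section{Basic definitions and background}

A tracial von Neumann algebra $(M,\tau)$ is a von Neumann algebra with a normal
semifinite faithful trace. We write $L^0(M)$ for its $\tau$-measurable
operators, $L^q(M)$ for its $L^q$-spaces, and $(x\vert y)=\tau(y^*x)$. For a
projection $e$, we put $e^\perp=1-e$. The inequality
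$\tau((\bigwedge_ke_k)^\perp)\leq\sum_k\tau(e_k^\perp)$ will be used freely.
A sequence $(x_N)$ converges b.a.u.\ to $x\in L^0(M)$ if there are projections
$e$, with $\tau(e^\perp)$ arbitrarily small, such that
$\norm{e(x_N-x)e}_\infty\to0$. Using $\norm{(x_N-x)e}_\infty$ instead defines
a.u.\ convergence. The space $L^0(M)$ is complete for both notions
\cite[Section 2]{CLS}.

Throughout, $T\colon M\to M$ is a positive Dunford--Schwartz operator, that is,
a positive linear map which is contractive for $\norm{\cdot}_\infty$ and
$\norm{\cdot}_1$. Its extension to $L^q(M)$ is again denoted by $T$. The letter
$J$ stands for a trace-preserving Jordan isomorphism. Such a map is isometric
on each $L^q(M)$ and satisfies $J(yxy)=J(y)J(x)J(y)$. We let
$\N=\ell^\infty_{\Zdb}(M)$, with trace $\tau_\infty(x)=\sum_m\tau(x(m))$ and
shift $(Sx)(m)=x(m-1)$. Constants implied by $\lesssim$ and $\asymp$ may depend
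on exponents and on the parameters $\alpha,\eps$ below, but never on $M$ or $T$.

A kernel is an element $\nu$ of $\ell^1_{\Zdb}$. We set
$\widetilde\nu(n)=\overline{\nu(-n)}$. If $\nu$ is supported in $\mathbb N$, or
if $T=S$, we set $\nu(T)=\sum_n\nu(n)T^n$. For a sequence $c=(c_n)_{n\geq1}$, let
\[
 \nu^c_N=N^{-1}c\,\chi_{[1,N]},\qquad A_N^c(T)=\nu_N^c(T)=\frac1N\sum_{n=1}^Nc_nT^n.
\]
We omit $c$ when it is identically $1$.

\begin{definition}
Let $(V_j)$ be a family of bounded maps on $L^q(M)$, $1\leq q<\infty$. We
denote by $w_q(V_j)$ the infimum of the constants $C$ such that, for all
$x\in L^q(M)$ and $\lambda>0$, some projection $e$ satisfies
\[
 \tau(e^\perp)\leq(C\norm{x}_q/\lambda)^q\qquad\text{and}\qquad
 \sup_j\norm{eV_j(x)e}_\infty\leq\lambda.
\]
We also put $w_\infty(V_j)=\sup_j\norm{V_j\colon M\to M}$.
\end{definition}

Yeadon's inequality \cite{Ye} reads $w_1(A_N(T))\lesssim1$.

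\begin{definition}
A bounded sequence $c$ is a good weight if
$\frac1N\sum_{n=1}^Nc_n\,g\circ V^n$ converges almost everywhere, for every
measure-preserving transformation $V$ of a probability space $Y$ and every
$g\in L^\infty(Y)$.
\end{definition}

\begin{theorem}[{\cite[Appendix]{B}}]\label{Bourgain}
If $f\in L^\infty(\Omega)$, then $(f(R^n\omega))_{n\geq1}$ is a good weight for
almost every $\omega$.
\end{theorem}

We turn to scalar harmonic analysis. Let $\Tdb=\mathbb R/\Zdb$, let $|\xi|$ be
the distance from $\xi\in\Tdb$ to $0$, and let $\ee(t)=\exp(2\pi it)$. For a
kernel $\nu$ and a complex measure $\mu$ on $\Tdb$, put
\[
 \widehat\nu(\xi)=\sum_n\nu(n)\ee(n\xi),\qquad
 \check\mu(n)=\int\ee(-n\theta)\,d\mu(\theta),\qquad
 \norm{\mu}_{(r)}=\sup\norm{(\mu(I_l))_l}_{\ell^r}.
\]
Here $r\leq\infty$, and the supremum is over finite families of disjoint arcs,
possibly reduced to points. Integration by parts on an arc $I$ gives
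\begin{equation}\label{Parts}
 \Bigl|\int_Ih\,d\mu\Bigr|\leq\Bigl(\norm{h}_\infty+\int_I|h'|\Bigr)
 \sup\{|\mu(I')|:I'\subset I\text{ an arc}\}.
\end{equation}

Fix $\alpha\geq4$ and an even function $\phi$ on $\mathbb R$, of integral $1$,
with Fourier transform supported in $[-\frac14,\frac14]$, such that
$\phi(t)\asymp(1+|t|)^{-\alpha}$ and $|\phi'|\lesssim\phi$. It is obtained by
convolving $(1+t^2)^{-\alpha/2}$ with a suitable non-negative Schwartz
function. For $j\geq0$, let
\[
 \phi_j(n)=2^{-j}\phi(2^{-j}n),\qquad\Phi_j=\widehat{\phi_j}.
\]
By Poisson summation, $\Phi_j(\xi)=\Phi(2^j\xi)$ on $[-\frac12,\frac12]$, where
$\Phi$ is the Fourier transform of $\phi$. Thus $\Phi_j$ is real and supported
in $\{|\xi|\leq2^{-j-2}\}$, $|\Phi_j|\leq\Phi_j(0)=1$, and
$|\Phi_j'|\lesssim2^j$. The kernel $\phi_j\check\mu$ has transform $\Phi_j*\mu$.
A direct estimate shows that
\begin{equation}\label{Conv}
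 \phi_i*\phi_j\asymp\phi_j,\qquad0\leq i\leq j,
\end{equation}
and the same holds for the kernels $(1+2^{-j}|n|)\phi_j(n)$. Each $\phi_j$ is
dominated by a fixed multiple of a convex combination of symmetric averages.
Yeadon's inequality for $S$ and $S^{-1}$ therefore gives
$w_1(\phi_j(S))\lesssim1$.

For a scalar sequence $(a_j)$, let
\[
 \norm{(a_j)}_{V^r}=\sup_j|a_j|+\sup_{j_0<j_1<\cdots}
 \Bigl(\sum_l|a_{j_{l+1}}-a_{j_l}|^r\Bigr)^{1/r}.
\]
For a finite set $E\subset\Zdb$ and $u\in\Zdb$, let $\mu_{E,u}$ be the measure
$\ee(-u\theta)\widehat{\chi_E}(\theta)\,d\theta$, so that
$\check\mu_{E,u}(n)=\chi_E(u+n)$. We shall use two known variational
inequalities, in the following form.

\begin{theorem}\label{Var}
Let $2<r<\infty$ and $2\leq s<\infty$. Then
\begin{itemize}
\item[(1)] $\sum_{u}\norm{\mu_{E,u}}_{(r)}^s\lesssim|E|$ for all finite $E\subset\Zdb$;
\item[(2)] $\sum_u\norm{(\phi_j*g(u))_{j}}_{V^r}^s\lesssim\norm{g}_s^s$ for all $g\in\ell^s_{\Zdb}$.
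\end{itemize}
\end{theorem}

\begin{proof}
(1) By \cite[Theorem 1.2]{OSTTW}, the $r$-variation in $\xi$ of
$\int_{-\infty}^\xi\widehat F(\theta)\ee(-y\theta)\,d\theta$ has norm
$\lesssim\norm{F}_s$ in $L^s(\mathbb R,dy)$, for every Schwartz function $F$.
Take $F=\sum_{m\in E}\psi(\cdot-m)$, where $\psi$ is a Schwartz function with
$\widehat\psi=1$ on $[0,1]$. Then $\norm{F}_s^s\lesssim|E|$. For
$y\in[u,u+1]$, this variation is $\gtrsim\norm{\mu_{E,u}}_{(r)}$, by
\eqref{Parts} with $h(\theta)=\ee((y-u)\theta)$.

(2) For the one-sided Ces\`aro averages $A_N^{\pm}$ on $\Zdb$, the inequality
is proved in \cite{JKRW}. It remains to write
\[
 \phi_j*g=-\int_0^\infty\phi'(t)\Bigl(2^{-j}g+2^{-j}\lfloor2^jt\rfloor
 \bigl(A^+_{\lfloor2^jt\rfloor}g+A^-_{\lfloor2^jt\rfloor}g\bigr)\Bigr)dt
\]
and to note that $2^{-j}\lfloor2^jt\rfloor$ increases with $j$ and is at most $t$.
\end{proof}

\section{Preliminary results}

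\subsection{Weak-type constants and a Banach principle}

In the next lemma, all maps are of the form $\nu(T)$.

\begin{lemma}\label{Weak}
\begin{itemize}
\item[(1)] If $V_j=\sum_kV_j^k$ in norm for each $j$, then
$w_q(V_j)^{1/2}\leq\sum_kw_q(V_j^k)^{1/2}$.
\item[(2)] If $q_0<q<q_1\leq\infty$ and $\frac1q=\frac{1-t}{q_0}+\frac t{q_1}$, then
$w_q(V_j)\lesssim w_{q_0}(V_j)^{1-t}w_{q_1}(V_j)^t$.
\item[(3)] If $|\nu_j|\leq\nu_j'$, then $w_q(\nu_j(T))\lesssim w_q(\nu'_j(T))$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Use levels $\lambda_k$ proportional to $w_q(V_j^k)^{1/2}$, with sum
$\lambda$, and intersect the projections.

(2) Cut $x$ at a height $h$, as
$x=x\chi_{(h,\infty)}(|x|)+x\chi_{[0,h]}(|x|)$, and apply the two hypotheses at
level $\lambda/2$. This gives
\[
 \tau(e^\perp)\leq\bigl((2w_{q_0}h/\lambda)^{q_0}+(2w_{q_1}h/\lambda)^{q_1}\bigr)h^{-q}\norm{x}_q^q,
\]
and we choose $h$ so that the two terms are equal. If $q_1=\infty$, take
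$h=\lambda/(2w_\infty)$, and the second term is absent.

(3) Write $x$ and $\nu_j$ as combinations of four positive elements.
\end{proof}

In particular, Yeadon's inequality implies
\begin{equation}\label{Bounded}
 w_q(A_N^c(T))\lesssim\norm{c}_\infty,\qquad1\leq q\leq\infty.
\end{equation}

\begin{lemma}\label{Banach}
Let $(x_N)$ be a sequence in $L^0(M)$. Suppose that for every $\eps>0$ there
are a b.a.u.\ convergent sequence $(y_N)$ and a projection $e$ with
$\tau(e^\perp)\leq\eps$ and $\limsup_N\norm{e(x_N-y_N)e}_\infty\leq\eps$. Then
$(x_N)$ converges b.a.u. The one-sided statement holds for a.u.\ convergence.
\end{lemma}

\begin{proof}
Let $(y_N^k)$ and $e_k$ correspond to $2^{-k}\eps$. At the cost of doubling the
bound on $\tau(e_k^\perp)$, we may assume that
$\norm{e_k(y_N^k-y^k_{N'})e_k}_\infty\to0$ as $N,N'\to\infty$. Then
$e=\bigwedge_{k\geq1}e_k$ satisfies $\tau(e^\perp)\leq2\eps$ and
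$\norm{e(x_N-x_{N'})e}_\infty\to0$. We conclude by completeness. The one-sided
proof is identical.
\end{proof}

Let $c$ be real, let $x\in L^q(M)$ be self-adjoint with $q\geq2$, and let
$0<s\leq2$. The operator Cauchy--Schwarz inequality and Kadison's inequality
$(T^nx)^2\leq T^n(x^2)$ give
\begin{equation}\label{Kadison}
 \bigl(A_N^c(T)x\bigr)^2\leq\Bigl(\frac1N\sum_{n=1}^N|c_n|^s\Bigr)A_N^{d}(T)(x^2),
 \qquad d_n=|c_n|^{2-s}.
\end{equation}
A sequence is called Besicovitch if it is a limit of trigonometric polynomials
for the complete seminorm $[b]=\limsup_N(\frac1N\sum_{n=1}^N|b_n|^2)^{1/2}$.
The following fact is known, compare \cite{CLS}.

\begin{lemma}\label{Besi}
If $b$ is Besicovitch and $x\in L^1(M)\cap M$, then $A_N^b(T)x$ converges a.u.
\end{lemma}

\begin{proof}
Since $\limsup_N\norm{A_N^c(T)x}_\infty\leq[c]\norm{x}_\infty$, Lemma
\ref{Banach} reduces us to $b_n=\ee(n\xi)$. By \eqref{Kadison} with $s=2$,
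Yeadon's inequality and Lemma \ref{Banach}, the elements for which convergence
holds form a closed subspace of $L^2(M)$. It contains the kernel of
$1-\ee(\xi)T$ and, by telescoping, $(1-\ee(\xi)T)(L^2(M)\cap M)$. By the mean
ergodic theorem, it is all of $L^2(M)$.
\end{proof}

\subsection{Transference to Jordan isomorphisms}

The next lemma is the $L^q$-form of the transference in \cite[Section 3]{CLZ},
which follows \cite{HLW}.

\begin{lemma}\label{Transfer}
For $c\geq0$ and $1\leq q<\infty$, we have
\[
 w_q(A_N^c(J))\lesssim\sup_n\,w_q\bigl(A_N^c(S):N\leq n\bigr).
\]
\end{lemma}

\begin{proof}
For positive maps, the weak-type constant is controlled by those of the finite
subfamilies \cite[Lemma 2.3]{HLW}. So fix $n$, and let $C$ exceed the
right-hand side. Given $x$, put $y(m)=J^{-m}(x)$ for $-n\leq m<n$ and $y(m)=0$
otherwise. Then $[A_N^c(S)y](m)=J^{-m}(A_N^c(J)x)$ for $0\leq m<n$ and
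$N\leq n$. Let $e\in\N$ be a projection associated with $y$ and $\lambda$. For
some $m\in[0,n)$, we have $\tau(e(m)^\perp)\leq2(C\norm{x}_q/\lambda)^q$, and
$J^m(e(m))$ is the required projection.
\end{proof}

\section{Two criteria for weak-type maximal inequalities}

\subsection{A correlation criterion on $L^2$}

Cuculescu's stopping procedure makes sense for any self-adjoint sequence.

\begin{lemma}\label{Stop}
Let $(y_j)_{j\geq1}$ be self-adjoint elements of $L^2(M)$ and let $\lambda>0$.
There are pairwise orthogonal projections $p_j$ of finite trace such that, with
$e=1-\sum_jp_j$,
\[
 \lambda\tau(p_j)\leq\tau(p_jy_j)\qquad\text{and}\qquad ey_je\leq\lambda,\qquad j\geq1.
\]
\end{lemma}

\begin{proof}
Put $e_0=1$, $p_j=\chi_{(\lambda,\infty)}(e_{j-1}y_je_{j-1})$ and
$e_j=e_{j-1}-p_j$. Then $p_jy_jp_j\geq\lambda p_j$, $e_jy_je_j\leq\lambda$ and
$e\leq e_j$.
\end{proof}

By Sz.-Nagy's theorem, there is a unitary $U$ on a Hilbert space containing
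$L^2(M)$ such that $(U^ax\vert y)=(T^ax\vert y)$ for $a\geq0$ and
$x,y\in L^2(M)$. For $T=S$ we may take $U=S$. If $p$ and $e$ are projections of
finite trace, then
\begin{equation}\label{Pos}
 0\leq(U^ap\vert e)\leq\min(\tau(p),\tau(e)),\qquad a\in\Zdb.
\end{equation}
For $a\geq0$, this holds because $0\leq T^ap\leq1$ and
$\tau(T^ap)\leq\tau(p)$. The case $a<0$ follows by symmetry.

For a bounded Borel function $m$ on $\Tdb$, define $m(U)$ by functional
calculus, so that $\widehat\nu(U)=\sum_n\nu(n)U^n$. Given a family $(m_j)$, let
$\kappa(m_j)$ be the least constant such that
\[
 \Bignorm{\sum_jm_j(U)^*p_j}\leq\kappa(m_j)\Bigl(\sum_j\tau(p_j)\Bigr)^{1/2}
\]
for all $M$, $T$, $U$ and all finite families of pairwise orthogonal
projections $p_j$ of finite trace. For kernels, $\kappa(\nu_j)$ means
$\kappa(\widehat{\nu_j})$. We write $\kappa_\Gamma$ when $j$ is restricted to a
set $\Gamma$.

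\begin{proposition}\label{Corr}
Let $(\nu_j)$ be a sequence of kernels.
\begin{itemize}
\item[(1)] Whenever the $\nu_j(T)$ are defined, $w_2(\nu_j(T))\lesssim\kappa(\nu_j)$.
\item[(2)] We have $\kappa(\nu_j)^2\leq2\sup_j\sum_{a\in\Zdb}\max_{i\leq j}|\nu_i*\widetilde\nu_j(a)|$.
\item[(3)] If $|\nu_j|\leq\nu_j'$, then $\kappa(\nu_j)\leq\kappa(\nu_j')$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Lemma \ref{Stop} to $y_j=\re(\nu_j(T)x)$. For every $n$,
\begin{equation}\label{Dual}
 \lambda\sum_{j\leq n}\tau(p_j)\leq\re\Bigl(x\Bigm\vert\sum_{j\leq n}\widehat{\nu_j}(U)^*p_j\Bigr)
 \leq\kappa(\nu_j)\norm{x}_2\Bigl(\sum_{j\leq n}\tau(p_j)\Bigr)^{1/2}.
\end{equation}
Hence $\tau(e^\perp)\leq(\kappa(\nu_j)\norm{x}_2/\lambda)^2$. Doing the same for
$-x$ and $\pm ix$ proves (1). Next,
\begin{equation}\label{Expand}
 \bigl(\widehat{\nu_j}(U)^*p_j\bigm\vert\widehat{\nu_i}(U)^*p_i\bigr)
 =\sum_{a}\nu_i*\widetilde\nu_j(a)\,(U^ap_j\vert p_i).
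\end{equation}
By \eqref{Pos}, the last factors are non-negative, which gives (3). Their sum
over $i\leq j$ is at most $\tau(p_j)$, because $\sum_{i\leq j}p_i$ is a
projection. This gives (2).
\end{proof}

\begin{lemma}\label{Rules}
The functional $\kappa$ is a seminorm, with the following properties.
\begin{itemize}
\item[(1)] It does not increase when terms are deleted or repeated, or when
zeros are inserted.
\item[(2)] $\kappa(m_j)^2\leq\sup_\xi\sum_j|m_j(\xi)|^2$ and
$\kappa(hm_j)\leq\norm{h}_\infty\kappa(m_j)$.
\item[(3)] Suppose that the indices are partitioned into sets $F$, and that
$m_j$ vanishes outside $B_F$ for $j\in F$, where the Borel sets $B_F$ are
disjoint. Then $\kappa(m_j)\leq\sup_F\kappa_F(m_j)$.
\item[(4)] For finite $\Gamma\subset\Zdb$,
$\kappa_\Gamma(m_j)\lesssim\log(2|\Gamma|)\sup_\xi\norm{(m_j(\xi))_{j\in\Gamma}}_{V^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), add up the projections attached to a repeated term. For the first
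part of (2), test against a vector and use the Cauchy--Schwarz inequality; the
second part is clear. In (3), the vectors $\sum_{j\in F}m_j(U)^*p_j$ are
orthogonal. Part (4) is the Rademacher--Menshov argument. Number $\Gamma$
consecutively, and write $m_j$ as the first term plus at most one increment
over a dyadic interval of each length. Then apply (1) and (2) to each length.
\end{proof}

By \eqref{Conv}, Proposition \ref{Corr} and Lemma \ref{Rules}(1),
\begin{equation}\label{HL}
 \kappa\bigl((1+2^{-j}|\cdot|)\phi_j\bigr)\lesssim1
 \qquad\text{and}\qquad\kappa(\nu_N^c)\lesssim\norm{c}_\infty.
\end{equation}

\subsection{A multi-frequency Calder\'on--Zygmund decomposition}

We now pass from $L^2$ to $L^1$ for the shift, losing essentially the square
root of the number of frequencies involved.

\begin{proposition}\label{CZ}
Let $\Xi\subset\Tdb$ have $K$ elements, where $1\leq K\leq L$. Let
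$(\nu_j)_{j\geq0}$ be kernels such that $|\nu_j|\leq L\phi_j$ and
$\widehat{\nu_j}(\xi)=0$ whenever $\dist(\xi,\Xi)>2^{1-j}$. Then
\[
 w_1(\nu_j(S))\lesssim L^{2/(\alpha-1)}K^{1/2}\bigl(1+\kappa(\nu_j)\bigr).
\]
\end{proposition}

\begin{proof}
Put $D=L^{2/(\alpha-1)}$ and $\kappa=1+\kappa(\nu_j)$. Given $x\in L^1(\N)$ and
$\lambda>0$, we look for a projection $e$ with
\begin{equation}\label{Goal}
 \tau_\infty(e^\perp)\lesssim D\norm{x}_1/\lambda,\qquad
 \sup_j\norm{e(\nu_j*x)e}_\infty\lesssim K^{1/2}\kappa\lambda.
\end{equation}
We may assume that $x$ is finitely supported, with values in $L^1(M)\cap M$.
Indeed, a general $x$ is a sum of such elements of norms $O(4^{-k}\norm{x}_1)$,
to which we apply \eqref{Goal} at levels $2^{-k}\lambda$. We may also assume
that $x\geq0$.

\smallskip\noindent
{\it Step 1: the decomposition.} Cuculescu's theorem, in the form recalled in
\cite[Section 4.1]{CLZ}, provides projections $q_0\leq q_1\leq\cdots$ in $\N$,
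eventually equal to $1$, with $\tau_\infty(q_0^\perp)\leq\norm{x}_1/\lambda$.
On each dyadic interval $Q$ of length $2^s$, the projection $q_s$ is constant
and $x_s=q_sxq_s$ has mean at most $\lambda$. Let $p_s=q_{s+1}-q_s$, and let
$p_Q$ be its value on $Q$. Then $\lambda\sum_Q|Q|\tau(p_Q)\leq\norm{x}_1$ and
\[
 x=x_0+\sum_{s\geq0}b_s,\qquad b_s=x_{s+1}-x_s=p_sx_{s+1}+q_sx_{s+1}p_s.
\]
For positive operators $y(m)$ and scalars $v(m)$, we have
$\norm{\sum v(m)y(m)}_\infty\leq\norm{v}_\infty\norm{\sum y(m)}_\infty$. Hence,
for $|Q|=2^s$ and any $v\colon Q\to\mathbb C$ bounded by $1$,
\begin{equation}\label{Local}
 \Bignorm{\sum_{m\in Q}v(m)x_t(m)}_\infty\leq2\lambda|Q|\quad(t=s,s+1),\qquad
 \Bignorm{\sum_{m\in Q}v(m)b_s(m)}_1\leq4\lambda|Q|\tau(p_Q).
\end{equation}
The first bound is the key estimate of \cite[Section 4.3]{CLZ}, and the second
follows from it.

\smallskip\noindent
{\it Step 2: the good part.} Let $\psi$ be a real even Schwartz function with
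$\norm{\psi}_2=1$, whose Fourier transform is supported in $[-1,1]$. Put
\[
 B_s=\{\xi:\dist(\xi,\Xi)\leq3\cdot2^{-s}\},\qquad
 \pi_s(n)=(\psi*\psi)(2^{-s}n)\int_{B_s}\ee(-n\xi)\,d\xi.
\]
Then $|\pi_s|\lesssim K\phi_s$, and $\widehat{\pi_s}$ is the convolution of
$\chi_{B_s}$ with a probability density supported in $\{|\xi|\leq2^{-s}\}$.
Consequently,
\[
 0\leq\widehat{\pi_s}\leq1,\qquad\pi_s*\pi_t=\pi_s\quad(t<s),\qquad
 \nu_j*\pi_s=\nu_j\quad(s\leq j).
\]
Set $g=x_0+\sum_s\pi_s*b_s$. The first two properties and
$x_0+\sum_{t<s}b_t=x_s$ give
\[
 \norm{g}_2^2\leq\norm{x_0}_2^2+\sum_s\re(\pi_s*b_s\vert b_s+2x_s)
 =\norm{x_0}_2^2+\sum_s\re(\pi_s*b_s\vert x_s+x_{s+1}).
\]
Fix $s$ and let $Wy(t,\xi)=\sum_m\psi(2^{-s}m-t)\ee(m\xi)y(m)$. Then
\[
 (\pi_s*b_s\vert y)=\int_{B_s}\int_{\mathbb R}\tau\bigl(Wy(t,\xi)^*\,Wb_s(t,\xi)\bigr)\,dt\,d\xi.
\]
Summing \eqref{Local} over the intervals of length $2^s$, we get
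\[
 \norm{W(x_s+x_{s+1})(t,\xi)}_\infty\lesssim2^s\lambda,\qquad
 \int_{\mathbb R}\norm{Wb_s(t,\xi)}_1\,dt\lesssim\lambda\tau_\infty(p_s).
\]
Since $|B_s|\leq6K2^{-s}$ and $\norm{x_0}_2^2\leq\lambda\norm{x}_1$, it follows
that $\norm{g}_2^2\lesssim K\lambda\norm{x}_1$. By Proposition \ref{Corr}(1) at
level $K^{1/2}\kappa\lambda$, the sequence $(\nu_j*g)$ obeys \eqref{Goal}.

\smallskip\noindent
{\it Step 3: the bad part.} For $|Q|=2^s$, let $b_Q=b_s\chi_Q$ and
$g_Q=\pi_s*b_Q$. By \eqref{Local},
\begin{equation}\label{Tail}
 \norm{g_Q(m)}_1\lesssim K\lambda\tau(p_Q)\bigl(1+\dist(m,Q)/|Q|\bigr)^{-\alpha}.
\end{equation}
Let $r_Q$ be the restriction of $g_Q$ to $\{\dist(\cdot,Q)>D|Q|\}$, and let
$u_Q=b_Q-g_Q+r_Q$. The third property of $\pi_s$ gives
\[
 \nu_j*(x-g)=\sum_{|Q|>2^j}\nu_j*u_Q-\sum_{|Q|>2^j}\nu_j*r_Q.
\]
Put $y=L\sum_Q(|\re r_Q|+|\im r_Q|)$. By \eqref{Tail},
$\norm{y}_1\lesssim LKD^{1-\alpha}\norm{x}_1\leq\norm{x}_1$. The second sum is
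a combination of four self-adjoint elements lying between $-\phi_j*y$ and
$\phi_j*y$. It obeys \eqref{Goal} because $w_1(\phi_j(S))\lesssim1$.

The values of $\nu_j*u_Q$ belong to $p_QM+Mp_Q$. Define
\[
 e_1(m)^\perp=\bigvee\{p_Q:\dist(m,Q)\leq2D|Q|\}.
\]
Then $\tau_\infty(e_1^\perp)\lesssim D\norm{x}_1/\lambda$, and
$e_1(\nu_j*u_Q)e_1=e_1z_{j,Q}e_1$, where $z_{j,Q}$ is the restriction of
$\nu_j*u_Q$ to $\{\dist(\cdot,Q)>2D|Q|\}$. Using \eqref{Local} for $b_Q$ and
\eqref{Tail} for $g_Q-r_Q$, we find
\[
 \norm{z_{j,Q}(m)}_1\lesssim LK\lambda|Q|\tau(p_Q)\,\phi_j(\dist(m,Q)).
\]
The sum of the last factor over the relevant $m$ is
$O((D2^{-j}|Q|)^{1-\alpha})$. Thus $z_j=\sum_{|Q|>2^j}z_{j,Q}$ satisfies
$\sum_j\norm{z_j}_1\lesssim\norm{x}_1$. The projection
$e_1\wedge\bigwedge_j\chi_{[0,\lambda]}(|z_j|)$ shows that the first sum obeys
\eqref{Goal} as well.
\end{proof}

\section{Maximal inequalities for return times}

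In this section, $j$ runs over $\{0,\ldots,n_0\}$, and no constant depends on
$n_0$. For a measure $\mu$ on $\Tdb$, we abbreviate
\[
 \kappa[\mu]=\kappa(\phi_j\check\mu),\qquad w_q[\mu]=w_q\bigl((\phi_j\check\mu)(S)\bigr).
\]

\subsection{Trigonometric polynomials}

We first show that, in the presence of $L$ frequencies, only $O(L^3)$ scales
matter.

\begin{lemma}\label{Few}
Let $L\geq2$. Let $(\sigma_j)$ be measures of total variation at most $L$,
carried by a common set $\Theta$ with $|\Theta|\leq L$. Assume that
$\sigma_j\neq\sigma_{j+1}$ for at most $2L$ values of $j$. Put
$m_j=\Phi_j*\sigma_j$ and $H=L^{-1}+\max_j\norm{m_j}_\infty$. Then there is a
set $\Gamma$ with $|\Gamma|\lesssim L^3$ such that
\[
 \kappa(m_j)\lesssim\kappa_\Gamma(m_j)+H.
\]
\end{lemma}

\begin{proof}
{\it Step 1: critical scales.} Let $\rho$ be the convolution of the measures
$\delta_0+\frac12\delta_\theta+\frac12\delta_{-\theta}$, $\theta\in\Theta$, and
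let $\Theta'$ be its support. Then $\rho$ has mass at most $2^L$, and
$\check\rho\geq0$ is a Riesz product. Suppose that
$\zeta_1,\ldots,\zeta_s\in\Theta'-\Theta'$ are non-zero and satisfy
$|\zeta_{l+1}|\leq|\zeta_l|/4$. Their $2^s$ subset sums are distinct, and each
is a combination of the points of $\Theta$ with integer coefficients in
$[-2s,2s]$. Hence $2^s\leq(4s+1)^L$, so $s\lesssim L^2$. The non-zero distances
in $\Theta'$ therefore meet only $O(L^2)$ of the intervals $(2^{-i-1},2^{-i}]$.

Call $j$ critical if one of these distances belongs to $[2^{-L-j},2^{-j}]$, or
if $\sigma_j\neq\sigma_{j+1}$. There are $O(L^3)$ critical scales. The other
scales form $O(L^3)$ maximal intervals $F=[a,b]$. Let $\Gamma$ consist of the
critical scales and the right endpoints $b$. By Lemma \ref{Rules}(1), it
suffices to show that the family of all $m_j-m_b$, $j\in F=[a,b]$, has
$\kappa\lesssim H$.

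\smallskip\noindent
{\it Step 2: one interval.} Fix $F=[a,b]$. Any distance in $\Theta'$ is either
less than $2^{-L-b}$ or greater than $2^{-a}$, so $\Theta'$ splits into
clusters. Choose a representative of each cluster, in $\Theta$ whenever
possible. For a measure $\mu$ on $\Theta'$, let $\mu^F$ be obtained by moving
the mass of each cluster to its representative. Since
$\sum_n|n|\phi_j(n)\lesssim2^j$,
\begin{equation}\label{Move}
 \norm{\phi_j\check\mu-\phi_j\check\mu^F}_1\lesssim2^{j-b-L}\,|\mu|(\Tdb).
\end{equation}
The measure $\sigma_j$ does not depend on $j\in F$. Put $m_j'=\Phi_j*\sigma_a^F$.
By \eqref{Move}, the sum of $\norm{m_j-m_j'}_\infty$ over all $F$ and all
$j\in F$ is $O(L^42^{-L})=O(H)$. By Lemma \ref{Rules}(1) and (2), we may
therefore replace $m_j$ by $m_j'$. Moreover,
$|\sigma_a^F(\{\theta\})|=|m_a'(\theta)|\lesssim H$ for each representative
$\theta$. We claim that
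\begin{equation}\label{One}
 \kappa_F(m_j')\lesssim H.
\end{equation}

Let $Z=\{|\xi|<2^{-L-b}\}$ and $\nu_j=\phi_j\check\rho^F$ for $j\in F$. As
$\check\rho\geq0$, we have
$\norm{\phi_j\check\rho}_1=\int\Phi_j\,d\rho\leq\rho(Z)$. As $\rho(Z)\geq1$,
\eqref{Move} gives $\norm{\nu_j}_1\lesssim\rho(Z)$. The representatives are
$2^{-a}$-separated, so for $i,j\in F$,
\[
 \nu_i*\widetilde\nu_j(n)=(\phi_i*\phi_j)(n)\sum_\theta\rho^F(\{\theta\})^2\,\ee(-n\theta).
\]
By \eqref{Conv}, $|\nu_i*\widetilde\nu_j|\lesssim|\nu_j*\widetilde\nu_j|$ for
$i\leq j$. Proposition \ref{Corr}(2) now yields $\kappa_F(\nu_j)\lesssim\rho(Z)$.

For $\theta\in\Theta$, write
$\rho=\rho'*(\delta_0+\frac12\delta_\theta+\frac12\delta_{-\theta})$, where
$\rho'$ is positive and symmetric. Then
\[
 \rho(\theta+Z)\geq\rho'(\theta+Z)+\tfrac12\rho'(Z)
 \geq\tfrac12\bigl(\rho'(Z)+\rho'(\theta+Z)\bigr)=\tfrac12\rho(Z).
\]
Let $h$ be equal to $\sigma_a^F(\{\theta\})/\rho^F(\{\theta\})$ within distance
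$2^{-a-2}$ of each representative $\theta\in\Theta$, and to $0$ elsewhere. Then
$m_j'=h\widehat{\nu_j}$ and $\norm{h}_\infty\lesssim H/\rho(Z)$. This proves
\eqref{One}.

\smallskip\noindent
{\it Step 3: all intervals together.} Let $d=\dist(\cdot,\Theta)$ and
$B_F=\{2^{-b}<d\leq2^{-a}\}$. For $j\in F$,
\[
 m_j'-m_b'=m_j'\chi_{B_F}+\sum_{s=1}^{b-j}\Delta_{F,s},\qquad
 \Delta_{F,s}=(m'_{b-s}-m'_{b-s+1})\chi_{\{d\leq2^{-b}\}}.
\]
The sets $B_F$ are disjoint, so the first terms have $\kappa\lesssim H$, by
\eqref{One} and Lemma \ref{Rules}(2) and (3). At a point $\xi$, at most one
representative $\theta$ contributes to $\Delta_{F,s}$, and it satisfies
$|\xi-\theta|\leq d(\xi)+2^{-L-b}$. Hence
\[
 |\Delta_{F,s}|\lesssim H2^{-s}(2^bd+2^{-L})\chi_{\{d\leq2^{-b}\}}.
\]
The endpoints $b$ are distinct, so
$\sum_F|\Delta_{F,s}|^2\lesssim H^24^{-s}$. By Lemma \ref{Rules}(1) and (2),
each $s$ contributes $O(H2^{-s})$ to $\kappa$, and we sum over $s$.
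\end{proof}

\begin{lemma}\label{Atoms}
Let $\sigma$ be carried by at most $L$ points, $L\geq2$, and let
$\norm{\sigma}_{(\infty)}\leq1$. Then
\[
 \kappa[\sigma]\lesssim L^{1/3}(\log L)^2\qquad\text{and}\qquad
 w_1[\sigma]\lesssim L^{\frac12+\frac2{\alpha-1}}(\log L)^3.
\]
\end{lemma}

\begin{proof}
Adding points of mass zero, we assume that there are exactly $L=2^k$ points
$\theta_1,\ldots,\theta_L$, in cyclic order. For $0\leq s\leq k$, let $\Xi_s$
consist of the $2^s$ points $\theta_l$ such that $2^{k-s}$ divides $l$. Let
$\Xi_{-1}=\emptyset$. Denote by $\sigma_{j,s}$ the restriction of $\sigma$ to
\[
 G_{j,s}=\{\theta:\dist(\theta,\Xi_s)\leq2^{-j}<\dist(\theta,\Xi_{s-1})\}.
\]
Then $\sigma=\sum_s\sigma_{j,s}$ for each $j$. Fix $s$ and put
$\kappa_s=\kappa(\phi_j\check\sigma_{j,s})$.

The set $G_{j,s}$ is a disjoint union of $O(2^s)$ arcs of length at most
$2^{1-j}$. By \eqref{Parts}, $|\check\sigma_{j,s}(n)|\lesssim2^s(1+2^{-j}|n|)$.
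So $\kappa_s\lesssim2^s$, by \eqref{HL}.

Now fix $\xi$ and let $a_j=\Phi_j*\sigma_{j,s}(\xi)$. A point $\theta_l$ can
contribute to $a_j$ only if it lies in the same component of
$\Tdb\setminus\Xi_{s-1}$ as $\xi$. This component contains a single point of
$\Xi_s$, so it meets $G_{j,s}$ in $O(1)$ arcs. Thus $|a_j|\lesssim1$, by
\eqref{Parts}. The component contains $O(2^{k-s})$ points $\theta_l$. Each of
them belongs to $G_{j,s}$ for an interval of values of $j$, and
$\sum_j|\Phi_j-\Phi_{j+1}|\lesssim1$. Hence
$\norm{(a_j)}_{V^1}\lesssim2^{k-s}$, and so
$\norm{(a_j)}_{V^2}\lesssim2^{(k-s)/2}$. Lemma \ref{Few} applies to
$(\sigma_{j,s})_j$ and, with Lemma \ref{Rules}(4), it gives
$\kappa_s\lesssim k2^{(k-s)/2}$.

The smaller of our two bounds is $O(kL^{1/3})$, which proves the first
assertion. Proposition \ref{CZ} with $\Xi=\Xi_s$ bounds the constant $w_1$ of
the $s$-th family by a multiple of $L^{2/(\alpha-1)}2^{s/2}\,k2^{(k-s)/2}$. The
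second assertion follows from Lemma \ref{Weak}(1).
\end{proof}

\subsection{Indicator weights}

Let $\mu$ be a measure without atoms such that $\norm{\mu}_{(r)}\leq1$. For
$k\geq0$, cut $[0,1)$ into intervals $I_l=[t_l,t_{l+1})$, where $t_0=0$ and
$t_{l+1}$ is the first $t$ such that $|\mu([t_l,t))|=2^{-k}$, or $1$ if there
is none. Set $\mu_k=\sum_l\mu(I_l)\delta_{t_l}$. Then
\begin{equation}\label{Steps}
 \mu_k\text{ has at most }2^{rk}+1\text{ atoms},\qquad
 \norm{\mu-\mu_k}_{(\infty)}\lesssim2^{-k}.
\end{equation}
By \eqref{Parts}, $\phi_j\check\mu_k\to\phi_j\check\mu$ in $\ell^1_{\Zdb}$ for
each $j$. From now on, $E$ is a finite subset of $\Zdb$.

\begin{proposition}\label{Lq}
Let $1<q<2$. If $\alpha$ is large enough, there is $r>2$ such that
$w_q[\mu_{E,u}]\lesssim\norm{\mu_{E,u}}_{(r)}$ for all $M$, $E$ and $u$.
\end{proposition}

\begin{proof}
By Proposition \ref{Corr}(1) and Lemma \ref{Weak}(2), the measures of Lemma
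\ref{Atoms} satisfy $w_q[\sigma]\lesssim L^\beta$ for some $\beta<\frac12$,
once $\alpha$ is large. Take $2<r<1/\beta$, and let $\mu$ be $\mu_{E,u}$
normalized so that $\norm{\mu}_{(r)}=1$. By \eqref{Steps},
$w_q[\mu_0]\lesssim1$ and $w_q[\mu_{k+1}-\mu_k]\lesssim2^{-k(1-r\beta)}$. We
conclude with Lemma \ref{Weak}(1).
\end{proof}

On $L^2$ we need a bound which is almost linear in the density of $E$. Let
$\mathcal M$ be the uncentred Hardy--Littlewood maximal operator on $\Zdb$. We
start with a standard scalar estimate.

\begin{lemma}\label{Scalar}
Let $r>2$, $s\geq2$, $0<\delta,\eps<1$ and $|g|\leq\chi_E$. The set
\[
 X(g)=\bigl\{u:\mathcal M\chi_E(u)\leq\delta,\
 \norm{(\phi_j*g(u))_j}_{V^r}>\delta^{1-\eps}\bigr\}
\]
satisfies $|X(g)|\lesssim\delta^{s\eps-1}\norm{g}_1$.
\end{lemma}

\begin{proof}
Let $g=g_0+\sum_Qb_Q$ be the classical dyadic Calder\'on--Zygmund decomposition
at height $4\delta$. Then $\norm{g_0}_s^s\lesssim\delta^{s-1}\norm{g}_1$ and
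$\sum_Q|Q|\leq\norm{g}_1/\delta$. If $\mathcal M\chi_E(u)\leq\delta$, then $u$
lies in no triple $3Q$. As $b_Q$ has mean zero and
$\norm{b_Q}_1\lesssim\delta|Q|$,
\[
 \sum_j|\phi_j*b_Q(u)|\lesssim\delta|Q|^2\dist(u,Q)^{-2}\lesssim\delta\,\mathcal M\chi_Q(u)^2.
\]
The Fefferman--Stein inequality gives
$\norm{\sum_Q(\mathcal M\chi_Q)^2}_s^s\lesssim\sum_Q|Q|$. Apply Theorem
\ref{Var}(2) to $g_0$, and then Chebyshev's inequality.
\end{proof}

\begin{proposition}\label{L2}
Let $0<\eps<\frac14$ and $0<\delta<\frac12$. For all $u$ outside a set of
cardinality $O(|E|/\delta)$, we have $\kappa[\mu_{E,u}]\lesssim\delta^{1-3\eps}$.
\end{proposition}

\begin{proof}
Put $g_\xi(m)=\ee(m\xi)\chi_E(m)$, $\gamma=\delta^{28}$ and
\[
 m_j^u(\xi)=\Phi_j*\mu_{E,u}(\xi)=\ee(-u\xi)\,\phi_j*g_\xi(u).
\]

\noindent
{\it Step 1: selection.} Call a triple $(u,j,\xi)$ large if
$|m_j^u(\xi)|>\gamma$. Select a large triple with maximal $j$, and discard all
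large triples $(u',j',\xi')$ such that
\[
 |u'-u|\leq2^{j+1}\qquad\text{and}\qquad|\xi'-\xi|\leq2^{-j'}.
\]
Repeat with the remaining ones. Only finitely many pairs $(u,j)$ occur, and the
frequencies selected for each pair are separated. So the process stops, with a
finite set $\mathcal T$ of selected triples.

There is a constant $0<c\leq1$ such that $|m_j^v(\xi)|>\gamma/2$ whenever
$(u,j,\xi)\in\mathcal T$ and $|v-u|\leq c\gamma2^j$. For fixed $v$, the triples
with this property have pairwise disjoint arcs
$\{\theta:|\theta-\xi|\leq2^{-j-2}\}$, by the selection rule. By \eqref{Parts},
there are $O(\gamma^{-5/2}\norm{\mu_{E,v}}_{(5/2)}^{5/2})$ of them. Summing
over $v$ and using Theorem \ref{Var}(1), we obtain
\begin{equation}\label{Count}
 \sum_{(u,j,\xi)\in\mathcal T}2^j\lesssim\gamma^{-7/2}|E|=\delta^{-98}|E|.
\end{equation}

Choose $r>2$ with $54(\frac12-\frac1r)=\eps$, and $s=100/\eps$. To each
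$(u,j,\xi)\in\mathcal T$, attach the restriction $g$ of $g_\xi$ to
$[u-2^{j+2},u+2^{j+2}]$. We remove from $\Zdb$ all the corresponding sets
$X(g)$, and all $v$ such that $\mathcal M\chi_E(v)>\delta$ or
$\norm{\mu_{E,v}}_{(5/2)}>1$. By Lemma \ref{Scalar}, \eqref{Count}, the
Hardy--Littlewood inequality and Theorem \ref{Var}(1), we have removed
$O(|E|/\delta)$ points. Fix a remaining point $v$ and write $\mu=\mu_{E,v}$.
Note that
\begin{equation}\label{Small}
 \sum_n(1+2^{-j}|n|)\phi_j(n)\chi_E(v+n)\lesssim\delta\qquad\text{for all }j.
\end{equation}

\noindent
{\it Step 2: few scales.} We claim that
\begin{equation}\label{Gamma}
 \kappa_\Gamma[\mu]\lesssim\delta^{1-3\eps}\qquad\text{whenever }|\Gamma|\lesssim\delta^{-54}.
\end{equation}
Fix $\xi'$, and let $j'$ be the largest scale for which $(v,j',\xi')$ is large,
or $-1$ if there is none. On the indices $i\in\Gamma$ with $i>j'$, the
$V^2$-norm of $m_i^v(\xi')$ is $O(\gamma|\Gamma|^{1/2})=O(\delta)$. If
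$j'\geq0$, the triple $(v,j',\xi')$ was discarded by some
$(u,j,\xi)\in\mathcal T$ with $j\geq j'$. Let $g$ be the attached function. For
$i\leq j'$, \eqref{Small} gives
\[
 |m_i^v(\xi')-m_i^v(\xi)|\lesssim2^{i-j'}\delta,\qquad
 |m_i^v(\xi)-\ee(-v\xi)\,\phi_i*g(v)|\lesssim2^{i-j}\delta.
\]
Since $v\notin X(g)$, it follows that
$\norm{(m_i^v(\xi'))_{i\leq j'}}_{V^r}\lesssim\delta^{1-\eps}$. By H\"older's
inequality,
\[
 \norm{(m_i^v(\xi'))_{i\in\Gamma}}_{V^2}
 \lesssim|\Gamma|^{\frac12-\frac1r}\delta^{1-\eps}+\delta\lesssim\delta^{1-2\eps}.
\]
Lemma \ref{Rules}(4) yields \eqref{Gamma}.

\smallskip\noindent
{\it Step 3: all scales.} Consider the measures \eqref{Steps} for the exponent
$\frac52$, and choose $k$ with $2^{-k}\asymp\delta^7$. By Lemma \ref{Atoms},
\[
 \kappa[\mu-\mu_k]\leq\sum_{l\geq k}\kappa[\mu_{l+1}-\mu_l]
 \lesssim\sum_{l\geq k}l^2\,2^{-l}\,2^{5l/6}\lesssim\delta.
\]
Apply Lemma \ref{Few} to $\sigma_j=\mu_k$, with $L\asymp\delta^{-18}$. By
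\eqref{Small}, \eqref{Steps} and \eqref{Parts}, we have $H\lesssim\delta$. We
get a set $\Gamma$ with $|\Gamma|\lesssim\delta^{-54}$ such that
\[
 \kappa[\mu]\lesssim\kappa[\mu_k]+\delta\lesssim\kappa_\Gamma[\mu_k]+\delta
 \lesssim\kappa_\Gamma[\mu]+\delta,
\]
and \eqref{Gamma} finishes the proof.
\end{proof}

\begin{corollary}\label{Prob}
Let $G\subset\Omega$ be measurable, let
$c(\omega)=(\chi_G(R^n\omega))_{n\geq1}$ and let $0<\lambda<1$.
\begin{itemize}
\item[(1)] Let $\eps>0$. Outside a set of probability
$O(\lambda^{-1-\eps}\Pdb(G))$, we have $w_2(A_N^{c(\omega)}(T))\leq\lambda$ for
all $M$ and $T$.
\item[(2)] Let $1<q<2$. Outside a set of probability $O(\lambda^{-2}\Pdb(G))$,
we have $w_q(A_N^{c(\omega)}(J))\leq\lambda$ for all $M$ and $J$.
\end{itemize}
\end{corollary}

\begin{proof}
In case (1), put $F_n(c)=\kappa(\nu_N^c:N\leq n)$ and $t=1+\eps$. In case (2),
put $F_n(c)=\sup_Mw_q(A_N^c(S):N\leq n)$ and $t=2$. The quantity $F_n(c)$
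increases with $n$ and depends only on $c_1,\ldots,c_n$. In particular,
$F_n(c(\omega))$ is measurable.

If $c=\chi_E(u+\cdot)$ and $2^{j-1}<N\leq2^j$, then
$0\leq\nu_N^c\lesssim\phi_j\check\mu_{E,u}$. We use Proposition \ref{L2} in
case (1), and Proposition \ref{Lq} with Theorem \ref{Var}(1) in case (2). By
domination, we get
\[
 |\{u:F_n(\chi_E(u+\cdot))>\lambda\}|\lesssim\lambda^{-t}|E|.
\]
Apply this to $E=\{1\leq m\leq2n:R^m\omega\in G\}$, count only $0\leq u<n$, and
integrate in $\omega$. This gives
$\Pdb(F_n(c(\omega))>\lambda)\lesssim\lambda^{-t}\Pdb(G)$. Let $n\to\infty$ and
use Proposition \ref{Corr}(1) or Lemma \ref{Transfer}.
\end{proof}

\section{An individual ergodic theorem along return times}

We first treat bounded weights. The maximal inequalities of Section 5 will then
remove the boundedness assumption on $f$.

\begin{theorem}\label{Good}
Let $c$ be a good weight and let $T$ be a positive Dunford--Schwartz operator
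on a tracial von Neumann algebra $(M,\tau)$. Then $A_N^c(T)x$ converges b.a.u.\
for every $x\in L^q(M)$, $1\leq q<\infty$.
\end{theorem}

\begin{proof}
The conjugate of a good weight is good, so we may assume that $c$ takes its
values in $[-1,1]$. By \eqref{Bounded} and Lemma \ref{Banach}, we may also
assume that $x\in L^1(M)\cap M$ is self-adjoint.

\smallskip\noindent
{\it Step 1: centring the weight.} Testing on rotations shows that the limits
$a(\xi)=\lim_N\frac1N\sum_{n\leq N}c_n\ee(-n\xi)$ exist. By Bessel's inequality
they are square summable. Thus $\sum_\xi a(\xi)\ee(n\xi)$ converges for
$[\,\cdot\,]$ to a Besicovitch sequence $b$, which we may take real. The
product of $c-b$ with any Besicovitch sequence has mean zero. The truncation
$b'$ of $b$ to $[-1,1]$ is again Besicovitch, and
\[
 [c-b]^2\geq[c-b']^2=[c-b]^2+[b-b']^2.
\]
So we may assume that $b=b'$ is bounded. By Lemma \ref{Besi}, $A_N^b(T)x$
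converges a.u., and $b$ is a good weight. Hence $c-b$ is a good weight. Its
commutative averages tend to $0$ in $L^2$ by the spectral theorem, and
therefore almost everywhere. Replacing $c$ by $(c-b)/2$, we assume from now on
that all commutative averages with weight $c$ tend to $0$ almost everywhere.

\smallskip\noindent
{\it Step 2: the centred case.} Write $\nu_N=\nu_N^c$ and fix $\lambda>0$. For
each $N_0$, apply Lemma \ref{Stop} to $(A_N^c(T)x)_{N\geq N_0}$, and let
$t(N_0)$ be the total trace of the projections obtained. By \eqref{Dual} and
\eqref{HL}, $t(N_0)\leq C$ for some $C$ independent of $N_0$. It suffices to
prove that $\inf_{N_0}t(N_0)=0$. Indeed, applying this to $x$ and $-x$, we can
then use Lemma \ref{Banach} with $y_N=0$.

Suppose instead that $t(N_0)>t>0$ for all $N_0$. Then there are finite
intervals $I_1<I_2<\cdots$ and projections $p_N$, orthogonal within each $I_k$,
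such that
\[
 t\leq\sum_{N\in I_k}\tau(p_N)\leq C,\qquad\re(x\vert z_k)\geq\lambda t,
 \qquad\text{where }z_k=\sum_{N\in I_k}\widehat{\nu_N}(U)^*p_N.
\]
The vectors $z_k$ are bounded, by \eqref{HL}. Let $V$ be the shift on
$Y=[-1,1]^{\{0,1,2,\ldots\}}$, regard $c$ as a point of $Y$ with $c_0=0$, and set
\[
 \eta_k=\sum_{N\in I_k}\frac{\tau(p_N)}N\sum_{a=0}^{N-1}\delta_{V^ac},\qquad
 \gamma_k(y)=\max_{N\in I_k}\Bigl|\frac1N\sum_{n=1}^Nc_ny_n\Bigr|.
\]
After passing to a subsequence, $z_k\to z$ weakly and $\eta_k\to\eta$ weak$^*$.
The measure $\eta$ is finite, non-zero and $V$-invariant. Our assumption,
applied to $(Y,V,\eta/\eta(Y))$ and $g(y)=y_0$, gives $\int\gamma_i\,d\eta\to0$.

Let $i<k$, $N'\in I_i$, $N\in I_k$ and $N_i=\max I_i$. For
$0\leq a\leq N-N_i$,
\[
 |\nu_{N'}*\widetilde\nu_N(-a)|=\frac1{NN'}\Bigl|\sum_{n=1}^{N'}c_nc_{n+a}\Bigr|
 \leq\frac{\gamma_i(V^ac)}N.
\]
The left-hand side is always at most $1/N$, and it vanishes unless $-N_i<a<N$.By \eqref{Expand} and \eqref{Pos}, applied with the projection
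$\sum_{N'\in I_i}p_{N'}$, we obtain
\[
 |(z_k\vert z_i)|\leq\int\gamma_i\,d\eta_k+\frac{2CN_i}{\min I_k}.
\]
As $\gamma_i$ is continuous, letting $k\to\infty$ gives
$|(z\vert z_i)|\leq\int\gamma_i\,d\eta$. Letting $i\to\infty$ gives $z=0$. This
contradicts $\re(x\vert z)\geq\lambda t$.
\end{proof}

We come to our main result.

\begin{theorem}\label{Main}
Let $R$ be an ergodic measure-preserving transformation of a probability space
$(\Omega,\Pdb)$ and let $f\in L^p(\Omega)$, $1<p\leq\infty$. There is a
measurable set $\Omega'$ with $\Pdb(\Omega')=1$ such that the following holds.
Let $\omega\in\Omega'$, let $T$ be a positive Dunford--Schwartz operator on a
tracial von Neumann algebra $(M,\tau)$, and let $x\in L^q(M)$, $1\leq q<\infty$.
Then the averages
\[
 \frac1N\sum_{n=1}^Nf(R^n\omega)\,T^n(x)
\]
\begin{itemize}
\item[(1)] converge b.a.u.\ if $p=\infty$ or $\frac1{2p}+\frac1q<1$, and in
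particular if $\frac1p+\frac1q\leq1$ or $q\geq2$;
\item[(2)] converge b.a.u.\ if $q>1$, $\frac1p+\frac1q<\frac32$ and $T$ is a
trace-preserving Jordan isomorphism;
\item[(3)] converge a.u.\ if $q\geq2$ and $\frac1p+\frac1q\leq1$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $f$ is real. For a function $h$ on $\Omega$, write $A_N^h$
for the averages of $T$ with weight $(h(R^n\omega))_n$. We shall discard
countably many null sets, none of which depends on $M$, $T$, $q$ or $x$.

\smallskip\noindent
{\it Parts (1) and (2).} For bounded $f$, combine Theorems \ref{Bourgain} and
\ref{Good}. Let now $p<\infty$ and $G_k=\{|f|>2^k\}$, so that
$\Pdb(G_k)\leq2^{-kp}\norm{f}_p^p$. Put $w_{q,k}=w_q(A_N^{\chi_{G_k}})$. We use
Corollary \ref{Prob}, the classical maximal ergodic inequality and the
Borel--Cantelli lemma. They show that almost surely, for all rational
$\eps\in(0,1)$ and $q_0\in(1,2)$, and for all large $k$,
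\[
 \max(w_{2,k},w_{\infty,k})\leq2^{-kp(1-\eps)}\ \text{ for all }T,\qquad
 w_{q_0,k}\leq2^{-kp(1-\eps)/2}\ \text{ for all }T=J.
\]
Moreover $w_{1,k}\lesssim1$. Define
\[
 \beta=1\ \text{ if }q\geq2,\qquad
 \beta=2-\tfrac2q\ \text{ if }q<2\text{ in (1)},\qquad
 \beta=\tfrac32-\tfrac1q\ \text{ if }q<2\text{ in (2)}.
\]
By Lemma \ref{Weak}(2), $w_{q,k}=O(2^{-kp\beta'})$ for every $\beta'<\beta$.
Our hypotheses give $p\beta>1$. Since
$|f|\chi_{G_l}\leq\sum_{k\geq l}2^{k+1}\chi_{G_k}$, Lemma \ref{Weak}(1) and (3)
imply
\begin{equation}\label{Trunc}
 w_q\bigl(A_N^{f\chi_{G_l}}\bigr)\longrightarrow0\qquad\text{as }l\to\infty.
\end{equation}
Each $f-f\chi_{G_l}$ is bounded, so Lemma \ref{Banach} gives (1) and (2). Note
that $w_q(A_N^f)<\infty$ in these ranges, by \eqref{Trunc} and \eqref{Bounded}.

\smallskip\noindent
{\it Part (3).} We may assume that $x$ is self-adjoint. Suppose first that $f$
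is bounded and $x\in L^1(M)\cap M$. The conditional expectation of $f$ on the
Kronecker factor is an $L^2$-limit of sums of eigenfunctions. By Birkhoff's
theorem it almost surely yields a Besicovitch weight, which is covered by Lemma
\ref{Besi}. So we may assume that the spectral measure $\sigma$ of $f$ has no
atoms. Let $c_n=f(R^n\omega)$, fix $H\geq1$ and put
$v_a=\frac1H\sum_{h=1}^Hc_{a+h}T^hx$. Then $A_N^fx$ differs from
$\frac1N\sum_{a=1}^NT^av_a$ by $O(H/N)$ in operator norm. As in \eqref{Kadison},
\[
 \Bigl(\frac1N\sum_{a=1}^NT^av_a\Bigr)^2\leq y_N:=\frac1N\sum_{a=1}^NT^a(v_a^2).
\]
Expand $v_a^2$ and apply (1) to the bounded functions
$(f\circ R^h)(f\circ R^{h'})$. This shows that $(y_N)$ converges b.a.u.\ to
some $y$. By Birkhoff's theorem for the same functions,
\[
 \limsup_N\tau(y_N)\leq\int_{\Tdb}\Bignorm{\frac1H\sum_{h=1}^H\ee(h\xi)T^hx}_2^2\,d\sigma(\xi).
\]
By the spectral theorem for $U$, the integrand tends to $0$ as $H\to\infty$,
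except for countably many $\xi$. Given $\eps>0$, we can therefore choose $H$ so
that the integral is less than $\eps^3$. Take $e$ with $\tau(e^\perp)\leq\eps$
and $\norm{e(y_N-y)e}_\infty\to0$. Then $\tau(eye)\leq\eps^3$, by lower
semicontinuity. The projection $e'=e\chi_{[0,\eps^2]}(eye)$ satisfies
$\tau(e'^\perp)\leq2\eps$ and $\limsup_N\norm{(A_N^fx)e'}_\infty\leq\eps$. By
Lemma \ref{Banach}, $A_N^fx$ converges a.u.

For bounded $f$ and $x\in L^q(M)$, approximate $x$ and use \eqref{Kadison} with
$s=2$, together with $w_{q/2}(A_N(T))\lesssim1$. For general $f$, let
$s=\min(p,2)$ and $h=|f|^{2-s}$. Then $w_{q/2}(A_N^h)<\infty$. Indeed, either
$h=1$, or $h\in L^{p_1}$ with $p_1=\frac p{2-p}>1$ and
$\frac1{p_1}+\frac2q\leq1$. By \eqref{Kadison},
\[
 \bigl(A_N^{f\chi_{G_l}}x\bigr)^2\leq
 \Bigl(\frac1N\sum_{n=1}^N(|f|^s\chi_{G_l})(R^n\omega)\Bigr)A_N^h(x^2).
\]
The scalar factor converges to $\int_{G_l}|f|^s$, which tends to $0$ as
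$l\to\infty$. A last application of Lemma \ref{Banach} completes the proof.
\end{proof}

\begin{remark}\label{Last}
(1) Let $\Pdb(G)>0$ and let $n_1<n_2<\cdots$ be the times at which the orbit of
$\omega$ visits $G$. Since $n_m/m\to1/\Pdb(G)$ almost surely, Theorem
\ref{Main} shows that $\frac1m\sum_{k=1}^mT^{n_k}(x)$ converges b.a.u.\ for all
$M$, $T$ and $x\in L^1(M)$, outside a single null set of $\omega$.

(2) If $f\in L^1(\Omega)$ and $x\in M\cap L^q(M)$ for some $q<\infty$, the
averages of Theorem \ref{Main} converge a.u., again for a universal set of
$\omega$. This follows from the bounded case and Lemma \ref{Banach}, because
$\limsup_N\norm{A_N^{f\chi_{G_l}}x}_\infty\leq\norm{x}_\infty\int_{G_l}|f|$.
\end{remark}

\end{document}
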